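\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{{\mathcal E}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Prob}{{\rm Pr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Sharp Form of Offord's Estimate\\
for Zeros of Gaussian Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We first fix the notation, which mostly follows \cite{S1}. Let
$\Psi=(\psi_j)_{j=1}^N$, $N\le\infty$, be a vector of analytic functions in
a domain $G\subseteq\C$, not all identically zero, such that the series
$\|\Psi\|^2=\sum_j|\psi_j|^2$ converges locally uniformly. Put
$(a,b)=\sum_j a_jb_j$. The corresponding gaussian analytic function is
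$$
\psi(z,\omega)=(\Psi(z),\omega)=\sum_j\omega_j\psi_j(z)\,,
$$
where the $\omega_j$ are independent, with density $\pi^{-1}e^{-|w|^2}$ in
$\C$. Almost surely, this series converges locally uniformly and its sum is
not identically zero. We write $n_\omega$ for the counting measure of its
zeros, and $\mu=\E\{n_\omega\}$. By the Edelman--Kostlan formula
(\cite{EK}, \cite[Theorem~1]{S1}), $\mu=\frac1{2\pi}\Delta\log\|\Psi\|$.

A test function is a real function $\phi\in C_0^2(G)$, $\phi\not\equiv0$.
With $dm$ denoting the area measure, set
$$
X=\int_G\phi\,(dn_\omega-d\mu)\,,\qquad
d\rho_\pm=\frac1{4\pi}(\Delta\phi)^\pm\,dm\,,\qquad
M=\frac{\|\Delta\phi\|_{L^1}}{8\pi}\,.
$$
Both measures $\rho_\pm$ have mass $M$, and Green's formula gives
\begin{equation}\label{green}
\int_G\phi\,dn_\omega=\int_G\log|\psi(z,\omega)|^2\,d(\rho_+-\rho_-)(z)\,.
\end{equation}

Developing an argument of Offord \cite{Offord}, Sodin
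\cite[Theorem~3]{S1} proved that, for every $\Psi$ and every $\lambda>0$,
\begin{equation}\label{offord}
\Prob(|X|\ge\lambda)\le 3e^{-2\pi\lambda/\|\Delta\phi\|_{L^1}}\,.
\end{equation}
We know of no better bound for an arbitrary gaussian analytic function; for
later accounts see \cite{S2}, \cite[Chapter~7]{HKPV} and
\cite[Section~8.5]{GN}.

Our main result, Theorem~\ref{t:main}, solves the extremal problem behind
(\ref{offord}). For every domain, every test function and every $\lambda>0$,
$$
\sup_\Psi\Prob(X\ge\lambda)=q\,,\qquad
\sup_\Psi\Prob(|X|\ge\lambda)=\frac{q(2-q^2)}{1+q-q^2}\,,
$$
where $q=e^{-8\pi\lambda/\|\Delta\phi\|_{L^1}}$. A corollary is a sharp
bound for the probability that $\psi$ has no zeros, in terms of the Green
potential of $\mu$. The proof rests on a reduction principle
(Theorem~\ref{t:red}), which shows that the worst case occurs already for
$N=2$. The same principle solves the one-sided problem for real gaussian
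coefficients (Theorem~\ref{t:real}).

It is pointed out in \cite{S2} that (\ref{offord}) misses the true order of
the hole probability in the flat and the hyperbolic models. By
Theorem~\ref{t:main}, no bound depending on $\|\Delta\phi\|_{L^1}$ and
$\lambda$ alone can repair this. Theorem~\ref{t:cov} brings in the norms of
two covariance operators. It holds for every $\Psi$, it is sharp as well,
and it gives the right order in both examples.

The letters $C$ and $c$ stand for positive absolute constants.

\section{Reduction to two terms}

In this section, $\F$ is $\R$ or $\C$, $N<\infty$, and $\omega$ is a
standard gaussian vector in $\F^N$. The line spanned by a vector $x\ne0$ is
denoted by $[x]\in\PP(\F^N)$. For a non-negative definite hermitian matrix
$S\ne0$ over $\F$, let $\gamma_S$ be the distribution of $[S^{1/2}\omega]$.
It does not change when $S$ is multiplied by a positive number.

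\begin{theorem}\label{t:red}
Let $f$ be a continuous function, and let $g$ be a bounded upper
semicontinuous function on $\PP(\F^N)$. Then for every $S_0$ there is a
matrix $S$ of rank at most two such that
$$
\int f\,d\gamma_S=\int f\,d\gamma_{S_0}\,,\qquad
\int g\,d\gamma_S\ge\int g\,d\gamma_{S_0}\,.
$$
\end{theorem}

The statement is modelled on the localization lemma of Lov\'asz and
Simonovits \cite{LS}. The idea of perturbing a gaussian measure only in
directions which preserve a constraint comes from Eldan's stochastic
localization \cite{Eldan}, in the form used by Klartag \cite{Klartag}.
Those methods end with measures on segments, or with non-centred gaussian
measures on affine subspaces. We need to stay among the centred ones, and
identity (\ref{var}) below makes this possible.

\medskip\par\noindent{\em Proof:} Let $\mathcal S$ be the compact set of
non-negative definite matrices with trace one; we may take
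$S_0\in\mathcal S$. Denote by $\Pi(x)=xx^*/\|x\|^2$ the orthogonal
projection onto $[x]$, and by $\bar f(S)$, $\bar g(S)$, $\bar\Pi(S)$ the
integrals of $f$, $g$, $\Pi$ against $\gamma_S$. The map
$S\mapsto\gamma_S$ is weakly continuous on $\mathcal S$. Hence $\bar f$ and
$\bar\Pi$ are continuous, and $\bar g$ is upper semicontinuous. Subtracting
a constant from $f$, we assume that $\bar f(S_0)=0$.

For $k=1,2,\ldots$, let $S_k$ be a point where the function
$$
\Phi_k=\bar g-k\bar f^{\,2}+\frac1k\|\bar\Pi\|^2
$$
attains its maximum on $\mathcal S$. Here the norm is Hilbert--Schmidt, so
$\|\bar\Pi\|\le1$. It suffices to show that each $S_k$ has rank at most
two. Indeed,
$$
\bar g(S_k)-k\bar f(S_k)^2+\frac1k\ge\bar g(S_0)\,,
$$
so $\bar f(S_k)\to0$, and any limit point $S$ of the sequence $S_k$ has the
required properties.

Fix $k$, and suppose that $S_k$ has rank $r\ge3$. Write $S_k=TT^*$ with an
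injective linear map $T:\F^r\to\F^N$. Let $d\theta$ be the uniform
probability measure on the unit sphere of $\F^r$. For a small hermitian
$r\times r$ matrix $H$, put $h(\theta)=\theta^*H\theta$, and let
$S(H)\in\mathcal S$ be the matrix proportional to $T(I+H)^{-1}T^*$.
Integration in polar coordinates shows that $\gamma_{S(H)}$ is the image of
$p_H(\theta)\,d\theta$ under $\theta\mapsto[T\theta]$, where
$$
p_H=\frac{(1+h)^{-\kappa}}{\int(1+h)^{-\kappa}\,d\theta}\,,\qquad
\kappa=\tfrac12\dim_\R\F^r\,.
$$
If $\tr H=0$, then $\int h\,d\theta=0$, and uniformly in $\theta$
\begin{equation}\label{taylor}
p_{tH}=1-\kappa th+\frac{\kappa(\kappa+1)}2\,t^2
\Big(h^2-\int h^2\,d\theta\Big)+O(|t|^3)\,,\qquad t\to0\,.
\end{equation}

Now we choose the perturbations. Let
$A=\int f([T\theta])\,\theta\theta^*\,d\theta$. Replacing $T$ by $TU$ with a
unitary (for $\F=\R$, orthogonal) $U$, we make $A$ diagonal. Since $r\ge3$,
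there is a non-zero vector $d\in\R^r$ with
$\sum_id_i=\sum_iA_{ii}d_i=0$. Let $h_1(\theta)=\sum_id_i|\theta_i|^2$, and
let $h_2,\ldots,h_n$ be the hermitian forms
$$
(d_i-d_j)\re(\theta_i\bar\theta_j)\,,\qquad
(d_i-d_j)\im(\theta_i\bar\theta_j)\,,\qquad i<j\,;
$$
the second family is omitted if $\F=\R$. Their matrices satisfy
$\tr H_\alpha=\tr AH_\alpha=0$. In other words,
\begin{equation}\label{orth}
\int h_\alpha\,d\theta=\int f([T\theta])\,h_\alpha(\theta)\,d\theta=0\,,
\qquad 1\le\alpha\le n\,.
\end{equation}
On the unit sphere, the sum of the squares of these forms is again a
hermitian form:
\begin{equation}\label{var}
\sum_\alpha h_\alpha^2
=\Big(\sum_id_i|\theta_i|^2\Big)^2
+\sum_{i<j}(d_i-d_j)^2|\theta_i|^2|\theta_j|^2
=\sum_id_i^2|\theta_i|^2\,.
\end{equation}
Thus $\sum_\alpha(h_\alpha^2-\int h_\alpha^2\,d\theta)=\theta^*B\theta$ with
a hermitian matrix $B$ of trace zero.

For small $t>0$, let $\mathcal H$ be the list of the $2n+1$ matrices
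$$
\pm tH_1\,,\ \ldots\,,\ \pm tH_n\,,\quad(\kappa+1)t^2B\,.
$$
By (\ref{taylor}), the terms of order $t$ and $t^2$ cancel, and
$\sum_{H\in\mathcal H}(p_H-1)=O(t^3)$ uniformly. Write $\delta_H$ for the
increment of a function on $\mathcal S$ between $S_k=S(0)$ and $S(H)$. Then
each of the sums
$$
\sum_{H\in\mathcal H}\delta_H\bar f\,,\qquad
\sum_{H\in\mathcal H}\delta_H\bar g\,,\qquad
\sum_{H\in\mathcal H}\delta_H\bar\Pi
$$
is $O(t^3)$. By (\ref{taylor}) and (\ref{orth}), $\delta_H\bar f=O(t^2)$
for every $H\in\mathcal H$. Expanding the squares in $\Phi_k$, we get
\begin{equation}\label{sum}
\sum_{H\in\mathcal H}\delta_H\Phi_k
=\frac1k\sum_{H\in\mathcal H}\|\delta_H\bar\Pi\|^2+O(t^3)\,.
\end{equation}
Finally, $\delta_{tH_1}\bar\Pi=-\kappa tV+O(t^2)$, where
$V=\int h_1(\theta)\Pi(T\theta)\,d\theta$. The matrix $V$ is not zero: since
$T$ is injective, $H_1=T^*WT$ for some $W$, and
$$
\tr WV=\int\frac{h_1(\theta)^2}{\|T\theta\|^2}\,d\theta>0\,.
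$$
So the sum (\ref{sum}) is positive for small $t$, which contradicts the
maximality of $\Phi_k(S_k)$. $\Box$

\section{The sharp estimate for large deviations}

\begin{theorem}\label{t:main}
Let $\phi$ be a test function, $\lambda>0$, and
$q=e^{-8\pi\lambda/\|\Delta\phi\|_{L^1}}$. Then, for every gaussian
analytic function in $G$,
\begin{equation}\label{one}
\Prob(X\ge\lambda)\le q\,,\qquad\Prob(X\le-\lambda)\le q\,,
\end{equation}
and
\begin{equation}\label{two}
\Prob(|X|\ge\lambda)\le\frac{q(2-q^2)}{1+q-q^2}\,.
\end{equation}
Whatever $G$, $\phi$ and $\lambda$ are, none of the three bounds can be
decreased, even if $N=2$ and $\psi_1$, $\psi_2$ are polynomials.
\end{theorem}

The right-hand sides are continuous in $\lambda$. Hence it is enough to
prove such bounds for events defined by strict inequalities, and the bounds
survive passage to a limit in probability. We shall use both facts freely.

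We need two lemmas. Let $N<\infty$. For $b\in\C^N\setminus\{0\}$, the random
variable
$$
\ell_b=\log|(b,\omega)|^2-\E\{\log|(b,\omega)|^2\}
$$
depends only on $[b]$. The family $\ell_b$ is bounded in $L^2$, and
$\ell_{b'}\to\ell_b$ almost surely when $b'\to b$. Therefore the map
$[b]\mapsto\ell_b$ is continuous from $\PP(\C^N)$ to $L^1$. Given two
probability measures $\nu_\pm$ on $\PP(\C^N)$, put
\begin{equation}\label{u}
u=\int\ell_b\,d(\nu_+-\nu_-)([b])\,.
\end{equation}
By (\ref{green}), $X/M$ has the form (\ref{u}), with $\nu_\pm$ the images of
$\rho_\pm/M$ under the map $z\mapsto[\Psi(z)]$.

The first lemma settles the case $N=2$. Its proof uses the level-set
argument of Talenti \cite{Talenti}.

\begin{lemma}\label{l:sphere}
Let $N=2$, $t>0$, and $q=e^{-t}$. Every random variable {\rm(\ref{u})}
satisfies
$$
\Prob(u\ge t)\le q\,,\qquad
\Prob(|u|\ge t)\le\frac{q(2-q^2)}{1+q-q^2}\,.
$$
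For a suitable pair $\nu_\pm$, both relations are equalities.
\end{lemma}

\par\noindent{\em Proof:} Identify $\PP(\C^2)$ with the unit sphere in
$\R^3$. The point $[\omega]$ is uniformly distributed on it, and
$$
u=\int\log\frac{|(b,\omega)|^2}{\|b\|^2\|\omega\|^2}\,d(\nu_+-\nu_-)([b])
$$
is a function on the sphere with mean zero. The spherical Laplacian of the
integrand is $4\pi\delta_{[b_2:-b_1]}-1$. So $\Delta u$ is $4\pi$ times the
difference of two probability measures. Averaging $u$ over rotations with a
smooth approximate identity preserves these two properties and approximates
$u$ in $L^1$. We may therefore assume that $u$ is smooth.

Put $p(s)=\Prob(u>s)$. Let $s\in(\min u,\max u)$ be a regular value of $u$,
and let $L$ be the length of the level set $\{u=s\}$. Then
$$
\int_{\{u=s\}}|\nabla u|=-\int_{\{u>s\}}\Delta u\le4\pi\,,
$$
while $L^2\ge16\pi^2p(s)(1-p(s))$ by the isoperimetric inequality on the
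sphere. The coarea formula and the Cauchy--Schwarz inequality give
$$
-4\pi p'(s)=\int_{\{u=s\}}\frac1{|\nabla u|}\ge\frac{L^2}{4\pi}
\ge4\pi p(s)(1-p(s))\,.
$$
By Sard's theorem, the non-increasing function $\log\frac p{1-p}$ has
derivative at most $-1$ almost everywhere in $(\min u,\max u)$. It follows
that, for all $s<t$,
\begin{equation}\label{odds}
(1-p(s))\,p(t)\le e^{s-t}\,p(s)\,(1-p(t))\,.
\end{equation}

Let $p_+=\Prob(u>t)$ and $p_-=\Prob(u<-t)$. Since $u$ has mean zero,
$p_+<1$. If $p_+>0$, then (\ref{odds}) yields
$$
t=\E\{t-u\}\le\int_0^\infty\Prob(u\le t-x)\,dx
\le\int_0^\infty\frac{dx}{1+e^xp_+/(1-p_+)}=\log\frac1{p_+}\,.
$$
Thus $p_+\le q$. Replacing $u$ by $-u$, we get $p_-\le q$ too.

For the two-sided bound, we may assume that $p_-\le p_+$. Inequality
(\ref{odds}) with $s=-t$ gives $p_+p_-\le q^2(1-p_+)(1-p_-)$, that is,
$$
p_-\le y(p_+)\,,\qquad y(x)=\frac{q^2(1-x)}{q^2+(1-q^2)x}\,.
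$$
The function $y$ is a convex involution of $[0,1]$, and
$$
y(q)=\frac{q(1-q)}{1+q-q^2}<q\,,\qquad q+y(q)=\frac{q(2-q^2)}{1+q-q^2}\,.
$$
If $p_+\le y(q)$, then $p_++p_-\le2y(q)<q+y(q)$. Otherwise $p_+$ lies in the
interval $[y(q),q]$. At both its endpoints the convex function $x+y(x)$
equals $q+y(q)$, so again $p_++p_-\le q+y(q)$.

To get equality, put $a=e^t-1$. Let $\nu_+$ be the unit mass at $[1:0]$, and
let $\nu_-$ be uniform on the circle $\{[1:\sqrt a\,e^{i\vartheta}]\}$. Then
$$
u=t-\log^+\frac aW\,,\qquad W=\Big|\frac{\omega_1}{\omega_2}\Big|^2\,,
\qquad\Prob(W\le x)=\frac x{1+x}\,.
$$
Hence $\Prob(u\ge t)=\Prob(W\ge a)=q$, and
$\Prob(u\le-t)=\Prob(W\le aq^2)=y(q)$. $\Box$

\medskip
The second lemma says that any given test function can imitate any pair
$\nu_\pm$.

\begin{lemma}\label{l:runge}
Let $\phi$ be a test function, $N<\infty$, and let $\nu_\pm$ be probability
measures on $\PP(\C^N)$. There are vectors $\Psi_k$ of $N$ polynomials such
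that the images of $\rho_\pm/M$ under $z\mapsto[\Psi_k(z)]$ converge weakly
to $\nu_\pm$. The corresponding variables $X_k/M$ converge in $L^1$ to the
variable {\rm(\ref{u})}.
\end{lemma}

\par\noindent{\em Proof:} The measures $\rho_\pm$ are mutually singular and
have no atoms. Hence there is a Borel map $\Theta$ from $\C$ to the unit
sphere of $\C^N$ such that $[\Theta]$ takes $\rho_\pm/M$ to $\nu_\pm$. Off a
set of small measure $\rho_++\rho_-$, the map $\Theta$ is uniformly close to
a map which is defined on a finite union of disjoint closed squares and is
constant on each square. By Runge's theorem, the latter map is a uniform
limit of polynomial maps on this union. So there are polynomial maps
$\Psi_k$ converging to $\Theta$ in measure $\rho_++\rho_-$. This gives the
first claim. The second follows from the continuity of
$[b]\mapsto\ell_b$. $\Box$

\medskip\par\noindent{\em Proof of Theorem~\ref{t:main}:} Note that
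$q=e^{-t}$ with $t=\lambda/M$, and that $X$ changes sign together with
$\phi$. For $N\le2$, estimates (\ref{one}) and (\ref{two}) thus follow from
Lemma~\ref{l:sphere}.

Let $2<N<\infty$. After a unitary change of coordinates and removal of zero
components, we may assume that the functions $\psi_j$ are linearly
independent. Then, by Hurwitz's theorem,
$$
f([\omega])=\int_G\phi\,dn_\omega
$$
is a continuous function on $\PP(\C^N)$. Let $a=\int f\,d\gamma_I$ be its
mean, and let $g$ be the indicator of the closed set $\{f-a\ge\lambda\}$, or
of $\{|f-a|\ge\lambda\}$. Theorem~\ref{t:red} with $S_0=I$ provides a matrix
$S=v_1v_1^*+v_2v_2^*$. The measure $\gamma_S$ is the distribution of
$[\omega_1v_1+\omega_2v_2]$. Hence, for the gaussian analytic function
$$
\omega_1\psi(z,v_1)+\omega_2\psi(z,v_2)\,,
$$
the integral of $\phi$ over the zeros has the same mean $a$, and the
probability of the deviation is at least as large as for $\psi$. The
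estimates follow from the case $N\le2$.

Let $N=\infty$, and let $Y_k$ be the integral of $\phi$ over the zeros of
the $k$-th partial sum of $\psi$, with $k$ large. By Hurwitz's theorem,
$Y_k\to Y=\int\phi\,dn_\omega$ almost surely. By the case already proved,
the variables $Y_k-\E\{Y_k\}$ have uniformly exponential tails. These two
facts force the numbers $\E\{Y_k\}$ to be bounded. So the $Y_k$ are
uniformly integrable, $Y_k-\E\{Y_k\}\to X$ almost surely, and the estimates
pass to the limit.

It remains to prove sharpness. Take $t'>t$, and let $u$ be the extremal
variable of Lemma~\ref{l:sphere} at the level $t'$. For the polynomial
vectors $\Psi_k$ of Lemma~\ref{l:runge},
$$
\liminf_k\Prob(X_k>\lambda)\ge\Prob(u\ge t')\,,\qquad
\liminf_k\Prob(|X_k|>\lambda)\ge\Prob(|u|\ge t')\,.
$$
Now let $t'\downarrow t$. $\Box$

\medskip
Mollification does not increase the total variation of $\Delta\phi$.
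Consequently, (\ref{one}) and (\ref{two}) hold for every continuous $\phi$
with compact support in $G$ whose Laplacian is a finite measure, with the
total variation in place of $\|\Delta\phi\|_{L^1}$. We apply this to two
potentials. Below, $D_r$ denotes the open disk of radius $r$ centred at the
origin.

\begin{corollary}\label{c:hole}
{\rm(i)} If $G$ has a Green function $g_G$, then, for every $a\in G$,
\begin{equation}\label{hole}
\Prob\big(n_\omega(G)=0\big)\le\exp\Big(-2\int_Gg_G(z,a)\,d\mu(z)\Big)\,.
\end{equation}
{\rm(ii)} If $\overline{D_R}\subset G$, $0<r<R$ and $\lambda>0$, then each of
the events
$$
n_\omega(D_R)\le\mu(D_r)-\lambda\,,\qquad n_\omega(D_r)\ge\mu(D_R)+\lambda
$$
has probability at most $(r/R)^{2\lambda}$.
\end{corollary}

\par\noindent{\em Proof:} (i) Let $G'\ni a$ be a smoothly bounded domain with
compact closure in $G$. Take $\phi=\min(g_{G'}(\cdot,a),k)$ in $G'$, and
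$\phi=0$ elsewhere. The total variation of $\Delta\phi$ is $4\pi$. If $\psi$
has no zeros, then $X=-\int\phi\,d\mu$, and by (\ref{one}) this has
probability at most $\exp(-2\int\phi\,d\mu)$. Let $k\uparrow\infty$ and
$G'\uparrow G$.

(ii) Apply (\ref{one}) to
$\phi(z)=\min\big(1,\log^+(R/|z|)/\log(R/r)\big)$. The total variation of
$\Delta\phi$ is $4\pi/\log(R/r)$, and
$n_\omega(D_r)-\mu(D_R)\le X\le n_\omega(D_R)-\mu(D_r)$. $\Box$

\medskip
Equality holds in (\ref{hole}) for $G=D_1$, $a=0$ and
$\psi=\omega_1+\omega_2\beta z^k$, where both sides are equal to
$1/(1+|\beta|^2)$. For disks, (\ref{hole}) gives
$$
\Prob\big(n_\omega(D_R)=0\big)\le(r/R)^{2\mu(D_r)}\,,\qquad 0<r<R\,,
$$
in place of the bound $3\exp\big(-c\mu(D_r)\frac{R-r}{R+r}\big)$ of
\cite[Corollary~1]{S1}. The factor $2$ in the exponent cannot be increased:
take $\psi=\omega_1+\omega_2(z/r')^k$, let $k\to\infty$, and then let
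$r'\uparrow r$.

\section{Real coefficients}

In this section only, the $\omega_j$ are independent standard {\em real}
gaussian variables. The functions $\psi_j$ are still arbitrary, and
$\mu=\E\{n_\omega\}$. Estimates of Offord's type in this setting, with
unspecified constants, were used by Feldheim \cite{Feldheim}.

\begin{theorem}\label{t:real}
For real gaussian coefficients, every test function $\phi$, and every
$\lambda>0$,
$$
\sup_\Psi\Prob(X\ge\lambda)
=\frac4\pi\arctan e^{-4\pi\lambda/\|\Delta\phi\|_{L^1}}\,.
$$
\end{theorem}

Here the case $N=2$ is a problem about conjugate functions on the circle. We
treat it by the classical method of harmonic measure (cf.\ \cite{Davis}).

\medskip\par\noindent{\em Proof:} The representation (\ref{u}), the
continuity of $[b]\mapsto\ell_b$, and Lemma~\ref{l:runge} remain valid for
real $\omega$. The proof of Theorem~\ref{t:main} then applies, with
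Theorem~\ref{t:red} for $\F=\R$ and with linear independence over $\R$. So
we only have to show that, for $N=2$ and $t>0$,
\begin{equation}\label{circle}
\Prob(u\ge t)\le\frac4\pi\arctan e^{-t/2}\,,
\end{equation}
with equality for some pair $\nu_\pm$.

Write $\omega=\|\omega\|(\cos\vartheta,\sin\vartheta)$. The point
$\zeta=e^{2i\vartheta}$ is uniform on the unit circle, and
$$
2|(b,\omega)|=\|\omega\|\,|(b_1-ib_2)\zeta+(b_1+ib_2)|
=\|\omega\|\,k(b)\,|1-a(b)\zeta|\,,
$$
with some $k(b)>0$ and $|a(b)|\le1$. Since $\log|1-a\zeta|$ has mean zero,
$u$ is the $L^1$-limit of $\re F(r\zeta)$ as $r\uparrow1$, where
$$
F(w)=2\int\log(1-a(b)w)\,d(\nu_+-\nu_-)([b])\,,\qquad|w|<1\,.
$$
The function $F$ is analytic, and $F(0)=0$. We may assume that
$F\not\equiv0$.

For $|w|,|w'|<1$, the map $a\mapsto(1-aw)/(1-aw')$ takes the closed unit
disk onto a closed disk, or a point, which misses the origin. So the
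oscillation of $\arg(1-aw)-\arg(1-aw')$ in $a$ is less than $\pi$, and
$|\im F(w)-\im F(w')|\le2\pi$. Thus, for some real $y$, the function $F+iy$
maps the unit disk into the strip $\{\xi:|\im\xi|<\pi\}$.

In this strip, define $h(\xi)=1$ for $\re\xi\ge t$, and
$$
h(\xi)=\frac2\pi\arg\frac{1+i\eta}{1-i\eta}
=\frac2\pi\arctan\frac{2\re\eta}{1-|\eta|^2}\,,\qquad\eta=e^{(\xi-t)/2}\,,
$$
for $\re\xi<t$. The function $h$ is continuous, $0<h\le1$, and $h$ is
harmonic where $h<1$. Hence it is superharmonic, and
$$
\Prob\big(\re F(r\zeta)\ge t\big)\le\E\{h(F(r\zeta)+iy)\}\le h(iy)\le h(0)
=\frac4\pi\arctan e^{-t/2}\,.
$$
Letting $r\uparrow1$, we obtain (\ref{circle}).

For equality, let $J=[-s,s]$, where $1/s=\sinh(t/2)$. Let $\nu_+$ be the
unit mass at $[0:1]$, and let $\nu_-$ be the image of the equilibrium
measure of $J$ under $x\mapsto[1:-x]$. Then
$u={\rm const}-2g(\omega_1/\omega_2)$, where $g$ is the Green function of
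the complement of $J$ with pole at infinity. The ratio $\omega_1/\omega_2$
has the Cauchy distribution, so the Poisson formula gives
$\E\{g(\omega_1/\omega_2)\}=g(i)=t/2$. Therefore the constant equals $t$,
and
$$
\Prob(u\ge t)=\Prob(\omega_1/\omega_2\in J)=\frac2\pi\arctan s
=\frac4\pi\arctan e^{-t/2}\,.\qquad\Box
$$

\section{An estimate which involves the covariance}

We return to complex coefficients, and set
$$
\Lambda_\pm=\sup_{\|\xi\|=1}\int_G
\frac{|(\Psi(z),\xi)|^2}{\|\Psi(z)\|^2}\,d\rho_\pm(z)\,.
$$
These numbers are the norms of the covariance operators of the normalized
process $Z(z)=\psi(z,\omega)/\|\Psi(z)\|$ in $L^2(\rho_\pm)$. Always
$0<\Lambda_\pm\le M$.

\begin{theorem}\label{t:cov}
For every gaussian analytic function, every test function, and
$0<s<1/\Lambda_-$,
\begin{equation}\label{laplace}
\E\{e^{sX}\}\le
\Gamma(1+s\Lambda_+)^{M/\Lambda_+}\,\Gamma(1-s\Lambda_-)^{M/\Lambda_-}\,.
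\end{equation}
If $\Lambda\ge\max(\Lambda_+,\Lambda_-)$, then, for every $\lambda>0$ and
each choice of the sign,
\begin{equation}\label{bern}
\Prob(\pm X\ge\lambda)\le
\exp\Big(-\frac{\lambda^2}{2\Lambda(\lambda+\pi^2M/3)}\Big)\,.
\end{equation}
For every test function and all positive integers $k_\pm$, there is a
sequence of polynomial vectors $\Psi$ along which $M/\Lambda_\pm\to k_\pm$
and {\rm(\ref{laplace})} becomes an equality in the limit.
\end{theorem}

The largest eigenvalue of a covariance matrix was used to bound negative
moments of products of gaussian variables, and through them hole
probabilities, by Buckley, Nishry, Peled and Sodin \cite{BNPS}. We shall use
instead the geometric Brascamp--Lieb inequality of Ball \cite{Ball} and
Barthe \cite{Barthe}. In the form given in \cite[Theorem~1(i)]{CDP}, applied
to two-dimensional blocks, it reads as follows. {\em Let $v_1,\ldots,v_n$ be
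unit vectors, and let $c_i>0$ satisfy
$\sum_ic_i|(v_i,\xi)|^2\le\|\xi\|^2$ for all $\xi$. Then, for non-negative
Borel functions $f_i$ on $\C$,}
\begin{equation}\label{BL}
\E\Big\{\prod_if_i\big((v_i,\omega)\big)^{c_i}\Big\}
\le\prod_i\Big(\E\big\{f_i\big((v_i,\omega)\big)\big\}\Big)^{c_i}\,.
\end{equation}

\medskip\par\noindent{\em Proof of Theorem~\ref{t:cov}:} By (\ref{green})
and the Edelman--Kostlan formula, $X=\int\log|Z|^2\,d(\rho_+-\rho_-)$. Pick
independent points $z_1^\pm,z_2^\pm,\ldots$ with the distributions
$\rho_\pm/M$, and put
$$
X_n=\frac Mn\sum_{i=1}^n\big(\log|Z(z_i^+)|^2-\log|Z(z_i^-)|^2\big)\,.
$$
Define $\Lambda_{\pm,n}$ like $\Lambda_\pm$, with the measures
$\frac Mn\sum_{i\le n}\delta_{z_i^\pm}$ in place of $\rho_\pm$. By the law
of large numbers and Fubini's theorem, for almost every choice of the points
$X_n\to X$ almost surely in $\omega$. By the law of large numbers in the
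space of Hilbert--Schmidt operators, also $\Lambda_{\pm,n}\to\Lambda_\pm$.
Fix such a choice, and take $n$ so large that $s\Lambda_{-,n}<1$.

Write $e^{sX_n}=U_+U_-$, where
$$
U_\pm=\prod_{i=1}^n|Z(z_i^\pm)|^{\pm2a}\,,\qquad a=\frac{sM}n\,.
$$
Inequality (\ref{BL}) with $c_i=M/(n\Lambda_{\pm,n})$ and
$f_i(w)=|w|^{\pm2s\Lambda_{\pm,n}}$ gives
\begin{equation}\label{moments}
\E\{U_\pm\}\le\Gamma(1\pm s\Lambda_{\pm,n})^{M/\Lambda_{\pm,n}}\,.
\end{equation}

Next, we show that
\begin{equation}\label{neg}
\E\{U_+U_-\}\le\E\{U_+\}\,\E\{U_-\}\,.
\end{equation}
Only finitely many linear functionals of $\omega$ are involved, so we may
assume that $\omega$ is finite-dimensional. Since
$$
|w|^{-2a}=\frac1{\Gamma(a)}\int_0^\infty\tau^{a-1}e^{-\tau|w|^2}\,d\tau\,,
$$
the function $U_-$ is a positive mixture of the functions
$e^{-\omega^*Q\omega}$ with $Q\ge0$. It suffices to prove (\ref{neg}) for
one such function in place of $U_-$. After normalization, this weight turns
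$\omega$ into a gaussian vector $\omega'$ with covariance
$(I+Q)^{-1}\le I$. Hence $\omega$ is distributed as $\omega'+\omega''$,
where $\omega''$ is independent of $\omega'$ and has the same distribution
as $e^{i\vartheta}\omega''$. The function $U_+$ is plurisubharmonic, so
averaging over $\vartheta$ gives
$\E\{U_+(\omega')\}\le\E\{U_+(\omega)\}$. This proves (\ref{neg}). Now
(\ref{laplace}) follows from (\ref{moments}), (\ref{neg}) and Fatou's lemma.

By the convexity of $\log\Gamma$, the functions
$x^{-1}\log\Gamma(1\pm x)$ increase on $(0,1)$. So, if $x=s\Lambda<1$, we
may replace $\Lambda_\pm$ by $\Lambda$ in (\ref{laplace}). Since
$$
\log\big(\Gamma(1+x)\Gamma(1-x)\big)
=-\sum_{k\ge1}\log\Big(1-\frac{x^2}{k^2}\Big)
\le\frac{\pi^2}6\,\frac{x^2}{1-x}\,,
$$
we get $\log\E\{e^{sX}\}\le vs^2/(2-2s\Lambda)$ with $v=\pi^2M\Lambda/3$.
Chebyshev's inequality with $s=\lambda/(v+\Lambda\lambda)$ yields
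(\ref{bern}) for $X$. For $-X$, change the sign of $\phi$.

For the last statement, apply Lemma~\ref{l:runge} with $N=k_++k_-$. Let
$\nu_+$ be uniform on the first $k_+$ coordinate axes, and let $\nu_-$ be
uniform on the other $k_-$ axes. Then $\Lambda_\pm\to M/k_\pm$, and $X$
converges in $L^1$ to
$$
\frac M{k_+}\sum_{j\le k_+}\log|\omega_j|^2
-\frac M{k_-}\sum_{j>k_+}\log|\omega_j|^2\,.
$$
The Laplace transform of this variable is the limit of the right-hand side
of (\ref{laplace}), and Fatou's lemma finishes the proof. $\Box$

\medskip
Let us test (\ref{bern}) on the two examples discussed in \cite{S2}. The
resulting orders of decay are known; the point is that they now follow from
a single general inequality.

In the flat model $\psi=\sum_{k\ge0}\omega_kz^k/\sqrt{k!}$, we have
$\mu(D_R)=R^2$ and
$\int_\C|(\Psi(z),\xi)|^2e^{-|z|^2}\,dm=\pi\|\xi\|^2$. Hence
$\Lambda_\pm\le\frac14\|\Delta\phi\|_{L^\infty}$. Let $R\ge1$,
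$1\le\alpha\le2$, and $w=R^{\alpha-1}/10$. Squeeze the indicator of $D_R$
between two radial test functions which fall from $1$ to $0$ on
$R-w\le|z|\le R$ and on $R\le|z|\le R+w$. For both of them,
$|\int\phi\,d\mu-R^2|\le R^\alpha/2$, $M\le CR/w\le CR^\alpha$, and
$\Lambda_\pm\le Cw^{-2}$. Then (\ref{bern}) with $\lambda=R^\alpha/2$ gives
$$
\Prob\big(|n_\omega(D_R)-R^2|\ge R^\alpha\big)\le2e^{-cR^{3\alpha-2}}\,.
$$
This is the upper bound in the Jancovici--Lebowitz--Manificat law of
Nazarov, Sodin and Volberg \cite{NSV} for these $\alpha$. The case
$\alpha=2$ contains the upper bound of Sodin and Tsirelson \cite{ST} for
the hole probability.

In the hyperbolic model $\psi=\sum_{k\ge0}\omega_kz^k$, take
$R=1-\delta\ge\frac34$ and a radial test function which falls from $1$ to
$0$ on $1-2\delta\le|z|\le1-\delta$, with $M\le C/\delta$. The monomials are
orthogonal on circles, and $\|\Psi\|^{-2}\le4\delta$ on the support of
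$\Delta\phi$. Hence $\Lambda_\pm\le4\delta M\le C$. Since
$\int\phi\,d\mu\ge c/\delta$, we obtain
$$
\Prob\big(n_\omega(D_R)=0\big)\le e^{-c/(1-R)}\,,
$$
which is the order found by Peres and Vir\'ag \cite{PV}.

\section{Remarks}

\par\noindent{\em 1. Statistics which are not smooth.} The reduction from a
finite $N$ to $N=2$ used only the continuity of $\phi$. So, for any
continuous $\phi$ with compact support, the worst deviations among finite
sums are those of the $a$-points of one meromorphic function, with $a$
uniformly distributed on the Riemann sphere.

\medskip\par\noindent{\em 2. Divisors in $\C^n$.} Let $\phi$ be a real test
form of bidegree $(n-1,n-1)$ in a domain in $\C^n$. By the
Poincar\'e--Lelong formula, its integral over the zero divisor has the form
(\ref{green}), with $\rho_+-\rho_-=\frac i{2\pi}\partial\bar\partial\phi$.
Let $M$ be the common mass of $\rho_\pm$. Written in terms of $M$, the upper
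bounds in Theorems~\ref{t:main}--\ref{t:cov} hold with the same proofs.
Hurwitz's theorem is replaced by the continuity of $\psi\mapsto\log|\psi|$
in $L^1_{\rm loc}$.

\medskip\par\noindent{\em 3. What is left open.} Theorem~\ref{t:cov} is
sharp for the Laplace transform, but we have not found the exact supremum of
the tail for prescribed $M$ and $\Lambda_\pm$. Theorem~\ref{t:red} does not
apply to this problem, since it preserves only one linear constraint. Nor do
the general bounds give exact constants for particular models, such as
Nishry's constant $e^2/4$ in the flat hole probability \cite{Nishry}.

\end{document}
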